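\documentclass[10pt]{amsart}
\usepackage{amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LC}{\nabla^g}
\newcommand{\Hodge}{\mathord{*}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[$SU(3)$-connections with torsion 3-form]
{$SU(3)$-connections with torsion 3-form\\ and the Riemannian scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is presented of the theorem of P.~Ivanov and S.~Ivanov which
characterizes the $SU(3)$-structures in dimension 6 preserved by a connection
with totally skew-symmetric torsion, and computes the torsion and the
Riemannian scalar curvature. The torsion is found by solving one linear
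equation. The scalar curvature is read off from the first Bianchi identity
wedged with the K\"ahler form. The algebra is reduced to a check on two
monomials. Only Cartan's structure equations are assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a supersymmetric background of the heterotic string, the flux $H$ enters
the geometry as the torsion of the metric connection
$\nabla=\LC+\frac12H$, and the gravitino equation asks for a
$\nabla$-parallel spinor \cite{Str}. On a 6-manifold such a spinor amounts to
a $\nabla$-parallel $SU(3)$-structure $(g,J,\Psi)$. One therefore wants to
know which $SU(3)$-structures are parallel for some connection with torsion
3-form.

The complex case goes back to Strominger \cite{Str} and Bismut \cite{Bis}.
Friedrich and Ivanov \cite[Theorem~10.1]{FI} showed that an almost hermitian
structure is preserved by such a connection exactly when its Nijenhuis tensor
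is a 3-form. The answer for $SU(3)$, with formulas for the torsion and the
Riemannian scalar curvature, is due to P.~Ivanov and S.~Ivanov
\cite[Theorem~4.1]{II}. It is Theorem~\ref{main} below. Their proof passes to
a $G_2$-structure on $M\times\mathbb R$. There it applies the existence
theorem \cite[Theorems~4.7, 4.8]{FI}, proved by representation theory, and the
scalar curvature formula of \cite{FI1}, proved with a
Schr\"odinger--Lichnerowicz formula.

Other routes are now available. The intrinsic torsion of an $SU(3)$-structure
has been described through exterior derivatives \cite{CS,MC} and through
spinors \cite{ACFH}. Bedulli and Vezzoni \cite{BV} express the scalar
curvature by the irreducible torsion forms, and Fino and Fowdar
\cite[Section~4]{FF} treat skew-symmetric Nijenhuis tensors in that language.
The shortest earlier derivation of the scalar curvature formula known to me is
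that of Ivanov and Stanchev \cite[Section~2]{IS}. It starts from
\cite[Theorem~10.1]{FI} and an identity of \cite{IP} between the Ricci form,
the Ricci tensor, $\nabla\theta$ and $dT$, and then computes the double trace
of $dT$. Here $T$ is the torsion and $\theta$ is the Lee form.

The proof in this note uses none of these results. A 3-form $T$ defines an
algebraic antiderivation $D_T$ which agrees with $d$ on $\nabla$-parallel
forms. The equation $D_TF=dF$, where $F$ is the K\"ahler form, always has
exactly one solution, so there is a single candidate for $\nabla$. The two
conditions of the theorem turn out to be $\nabla J=0$ and $D_T\Psi=d\Psi$. For
the scalar curvature $s^\nabla$ of $\nabla$, the first Bianchi identity gives
\[
s^\nabla\,\vol=(D_TT-3\,dT)\wedge F ,
\]
and the Leibniz rule moves both $D_T$ and $d$ from $T$ onto $F$. Thus $dT$,
$\nabla T$, the Ricci tensors and the terms quadratic in $T$ never have to be
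worked out in components.

The ingredients have precedents. The relation between $d$ and $D_T$ is
standard (see e.g.\ \cite{HKWY}). The torsion is recovered by inverting an
operator on 3-forms in \cite[Proposition~4.3]{Kr} for $Spin(7)$, and in
\cite{SSV} for structures with an invariant 4-form. The latter paper also
obtains curvature results from the fact that the 4-form acts as a scalar on
the structure algebra, which is \eqref{inst} below. The form of the Bianchi
identity used here is that of Nieh and Yan \cite{NY}, and an equivalent
identity is in \cite[Section~3]{FI}. Step~2 of the proof recovers the
criterion of \cite[Theorem~10.1]{FI} by adding torsion to the classical
argument that an integrable almost K\"ahler structure is K\"ahler. The
contribution of this note is the way these are combined, which I have not seen
elsewhere.

\section{General properties of $SU(3)$-structures and torsion 3-forms}

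\subsection{$SU(3)$-structures in $d=6$}
We keep the conventions of \cite{II}. Vectors and 1-forms are identified by
$g$, tensors are extended complex linearly, and $e_{ab\dots}$ stands for
$e_a\wedge e_b\wedge\cdots$. An $SU(3)$-structure $(g,J,\Psi)$ has local
orthonormal frames with $e_{2k}=Je_{2k-1}$ in which, with
$z_k=e_{2k-1}+ie_{2k}$,
\begin{gather*}
F=g(\cdot,J\cdot)=-e_{12}-e_{34}-e_{56},\qquad
\Psi=\Psi^++i\Psi^-=-z_1\wedge z_2\wedge z_3,\\
\Psi^+=-e_{135}+e_{146}+e_{236}+e_{245},\qquad
\Psi^-=-e_{136}-e_{145}-e_{235}+e_{246}.
\end{gather*}
The volume form is $\vol=e_{123456}$, so $\Hodge F=-\frac12F\wedge F$. The
product $(\cdot,\cdot)$ of forms makes the monomials orthonormal; in
particular $(\Psi^\pm,\Psi^\pm)=4$. The symbol $\|\cdot\|$ is the tensor norm,
so $\|T\|^2=\sum_{a,b,c}T_{abc}^2=6(T,T)$ for a 3-form $T$. The Nijenhuis
tensor and the Lee form are
\begin{gather*}
N(X,Y,Z)=g\big([JX,JY]-[X,Y]-J[JX,Y]-J[X,JY],\,Z\big),\\
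\theta(X)=\delta F(JX),\qquad \delta=-\Hodge d\Hodge .
\end{gather*}
Every 1-form $\eta$ satisfies $\Hodge(\eta\wedge\Hodge F)(JX)=-\eta(X)$, as
one sees for $\eta=e_1$. Hence $\theta$ is the unique 1-form with
\begin{equation}\label{lee}
d\Hodge F=\theta\wedge\Hodge F .
\end{equation}
A 2-form $\beta\in su(3)$ equals $\sum\lambda_ke_{2k-1}\wedge e_{2k}$ with
$\sum\lambda_k=0$ in a suitable frame as above. Therefore
\begin{equation}\label{inst}
\Hodge\beta=\beta\wedge F\qquad\text{for }\beta\in su(3).
\end{equation}

\subsection{Metric connections with torsion 3-form}
A 3-form $T$ is the torsion of exactly one metric connection, namely
$\nabla_X=\LC_X+\frac12T_X$, where $g(T_XY,Z)=T(X,Y,Z)$. Put
\[
D_T\alpha=\sum_a(e_a\hk T)\wedge(e_a\hk\alpha).
\]
This is an antiderivation of degree one. It vanishes on 5-forms, since each
summand is then a 6-form not involving $e_a$. We recall three standard
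identities, with their proofs. First,
\begin{equation}\label{d}
d\alpha=\sum_ae_a\wedge\nabla_{e_a}\alpha+D_T\alpha .
\end{equation}
Both sides are antiderivations and they agree on functions. On 1-forms
\eqref{d} is the definition of the torsion.

Second, the curvature of $\nabla$ is
\[
R(X,Y)=R^g(X,Y)+\tfrac12\big((\LC_XT)_Y-(\LC_YT)_X\big)+\tfrac14[T_X,T_Y].
\]
In $s^\nabla=\sum_{a,b}g(R(e_a,e_b)e_b,e_a)$ the middle term drops out by
skew-symmetry, and the last one gives
$\frac14\sum_{a,b}g(T_{e_a}e_b,T_{e_b}e_a)$. So
\begin{equation}\label{ss}
s^g=s^\nabla+\tfrac14\|T\|^2 .
\end{equation}

Third, let $\omega_{ab}=g(\nabla e_b,e_a)$,
$\Omega_{ab}=g(R(\cdot,\cdot)e_b,e_a)$ and $\Theta_a=e_a\hk T$. The first
structure equation and the first Bianchi identity are
\[
de_a=\Theta_a-\sum_b\omega_{ab}\wedge e_b,\qquad
d\Theta_a=\sum_b(\Omega_{ab}\wedge e_b-\omega_{ab}\wedge\Theta_b).
\]
Differentiate $3T=\sum_ae_a\wedge\Theta_a$. The terms containing
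$\omega_{ab}=-\omega_{ba}$ cancel, which leaves the Nieh--Yan identity
\begin{equation}\label{ny}
\sum_{a,b}\Omega_{ab}\wedge e_{ab}=D_TT-3\,dT .
\end{equation}

\subsection{The action of $D_T$ on an $SU(3)$-structure}
For a 3-form $T$ define a 1-form $\theta_T$ and a 3-form $N_T$ by
\[
\Hodge\theta_T=T\wedge F,\qquad N_T=(T,\Psi^+)\Psi^++(T,\Psi^-)\Psi^- .
\]
Thus $N_T$ is four times the $(3,0)+(0,3)$-part of $T$.

\begin{lem}\label{alg}
The map $T\mapsto D_TF$ is a linear automorphism of $\Lambda^3$, and
\begin{gather}
T=-\Hodge D_TF+\Hodge(\theta_T\wedge F)+N_T,\label{a1}\\
D_T\Hodge F=\theta_T\wedge\Hodge F,\label{a2}\\
D_T\Psi=\theta_T\wedge\Psi-(T,\Psi)\Hodge F.\label{a3}
\end{gather}
\end{lem}

\begin{proof}
By definition, $D_TF(X,Y,Z)=T(JX,Y,Z)+T(X,JY,Z)+T(X,Y,JZ)$. So the map is
multiplication by $i(p-q)$ on forms of type $(p,q)$, and $p-q\neq0$ because
$p+q=3$.

The three identities are linear in $T$. They are also $U(3)$-equivariant,
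since $U(3)$ only multiplies $\Psi$ by a constant and \eqref{a3} is complex
linear in $\Psi$. By permuting the three complex lines and multiplying them by
powers of $i$, we can carry any monomial $e_{abc}$ to $\pm e_{135}$ or
$\pm e_{123}$. It suffices to treat these two, for which we have
\[
\begin{array}{cccccc}
\toprule
T&\theta_T&N_T&D_TF&-\Hodge D_TF&\Hodge(\theta_T\wedge F)\\
\midrule
e_{135}&0&-\Psi^+&-e_{136}-e_{145}-e_{235}&e_{135}+\Psi^+&0\\
e_{123}&e_4&0&-e_{124}&-e_{356}&e_{123}+e_{356}\\
\bottomrule
\end{array}
\]
This gives \eqref{a1}. It also gives \eqref{a2}, because
$D_T\Hodge F=-F\wedge D_TF$ is $0$ in the first row and
$-e_{12456}=e_4\wedge\Hodge F$ in the second.

It remains to check \eqref{a3}. For $T=e_{135}$ we have $(T,\Psi)=-1$. The
summand $a=1$ of $D_T\Psi$ is $-e_{35}\wedge z_2\wedge z_3=-e_{3456}$, and
cyclic permutation of the three lines gives the other two. So
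$D_T\Psi=\Hodge F$. For $T=e_{123}$ we have $(T,\Psi)=0$. The summand $a=3$ is
$e_{12}\wedge z_1\wedge z_3=0$, and the summands $a=1,2$ add up to
\[
(ie_1-e_2)\wedge e_3\wedge z_2\wedge z_3=-z_1\wedge e_{34}\wedge z_3
=e_4\wedge\Psi .\qedhere
\]
\end{proof}

\section{The gravitino equation in dimension 6}

An $SU(3)$-connection is a linear connection for which $g$, $J$ and $\Psi$ are
parallel.

\begin{thm}[{\cite[Theorem~4.1]{II}}]\label{main}
For an $SU(3)$-structure $(g,J,\Psi)$ on a 6-manifold $M$, conditions
\textup{a)} and \textup{b)} are equivalent.
\begin{enumerate}
\item[a)] Some $SU(3)$-connection has totally skew-symmetric torsion.
\item[b)] $N$ is a 3-form, and for both signs
\begin{equation}\label{cond}
d\Psi^\pm=\theta\wedge\Psi^\pm-\tfrac14(N,\Psi^\pm)\Hodge F .
\end{equation}
\end{enumerate}
When they hold, the connection is unique, and its torsion and the Riemannian
scalar curvature are
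\begin{gather}
T=-\Hodge dF+\Hodge(\theta\wedge F)
+\tfrac14(N,\Psi^+)\Psi^++\tfrac14(N,\Psi^-)\Psi^-,\label{tor}\\
s^g=\tfrac18(N,\Psi^+)^2+\tfrac18(N,\Psi^-)^2+2\|\theta\|^2
-\tfrac1{12}\|T\|^2+3\delta\theta.\label{scal}
\end{gather}
If moreover the structure is complex and balanced, that is $N=0$ and
$\theta=0$, then $s^g\le0$.
\end{thm}

\begin{proof}
\emph{Step 1. There is a single candidate.}
By Lemma~\ref{alg} there is a unique 3-form $T$ with
\[
D_TF=dF .
\]
Let $\nabla$ be the metric connection with torsion $T$. By \eqref{d}, the
torsion 3-form of any connection preserving $g$ and $F$ solves this equation.
This proves uniqueness, and shows that a) is equivalent to $\nabla J=0$ and
$\nabla\Psi=0$. Also $d\Hodge F=-F\wedge dF=D_T\Hodge F$, so \eqref{lee} and
\eqref{a2} give $\theta_T=\theta$.

\smallskip
\emph{Step 2. $\nabla J=0$ if and only if $N$ is a 3-form, and then $N=N_T$.}
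Put
\[
B(X,Y,Z)=(\nabla_XF)(Y,Z)=g(Y,(\nabla_XJ)Z).
\]
By \eqref{d} and the choice of $T$, the cyclic sum of $B$ is zero. Let $U,V,W$
be vector fields of type $(1,0)$. Since $(\nabla_XJ)W=2i(\nabla_XW)^{0,1}$ and
$g(V,W)=0$, we have
\[
B(X,\bar V,W)=0,\qquad B(X,V,W)=-2i\,g(\nabla_XV,W).
\]
The cyclic sum over $\bar U,V,W$ now gives $B(\bar U,V,W)=0$. Hence the real
tensor $B$ vanishes on triples of mixed type. The same is true of $N$, because
as a vector valued form it satisfies $N(U,\bar V)=0$ and
$N(U,V)=-4[U,V]^{0,1}$. Finally, from $[U,V]=\nabla_UV-\nabla_VU-T_UV$ and the
cyclic sum over $U,V,W$,
\begin{align*}
N(U,V,W)&=4T(U,V,W)-2i\big(B(U,V,W)+B(V,W,U)\big)\\
&=4T(U,V,W)+2iB(W,U,V).
\end{align*}
In other words, $N-N_T$ equals $2iB(W,U,V)$ on $(U,V,W)$. If $B=0$, then
$N=N_T$ is a 3-form. If $N$ is a 3-form, then $B$ is totally skew-symmetric
with zero cyclic sum, so $B=0$.

\smallskip
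\emph{Step 3. The equivalence and the torsion.}
By Step~2, each of a) and b) implies $\nabla J=0$ and $N=N_T$, so we assume
this from now on. Then $(N,\Psi^\pm)=4(T,\Psi^\pm)$, and \eqref{a1} is
\eqref{tor}. The form $\Psi$ spans the parallel line bundle $\Lambda^{3,0}$ and
has constant length. So $\nabla\Psi=i\alpha\otimes\Psi$ for a real 1-form
$\alpha$, and \eqref{d} and \eqref{a3} give
\[
d\Psi=i\alpha\wedge\Psi+\theta\wedge\Psi-\tfrac14(N,\Psi)\Hodge F .
\]
Thus \eqref{cond} says that $\alpha\wedge\Psi=0$, that is $\alpha^{0,1}=0$. As
$\alpha$ is real, this means $\nabla\Psi=0$. Hence a) and b) are equivalent.

\smallskip
\emph{Step 4. The scalar curvature.}
Assume a). Then the 2-form $\sum_{a,b}\Omega_{ab}(X,Y)\,e_{ab}$ lies in
$su(3)$ for all $X,Y$. By \eqref{inst} and \eqref{ny},
\[
s^\nabla\vol=\sum_{a,b}\Omega_{ab}\wedge\Hodge e_{ab}
=\sum_{a,b}\Omega_{ab}\wedge e_{ab}\wedge F=(D_TT-3\,dT)\wedge F .
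\]
Apply $D_T$ and $d$ to the 5-form $T\wedge F=\Hodge\theta$. Since $D_T$ kills
5-forms and $D_TF=dF$, we get
\[
D_TT\wedge F=T\wedge dF,\qquad dT\wedge F=T\wedge dF-\delta\theta\,\vol .
\]
As $T\wedge dF=-(T,\Hodge dF)\vol$, it follows that
\begin{equation}\label{key}
s^\nabla=3\delta\theta+2(T,\Hodge dF).
\end{equation}
Now take the product of \eqref{tor} with $T$. Using
$(T,\Hodge(\theta\wedge F))\vol=\theta\wedge T\wedge F=\|\theta\|^2\vol$, we
find
\[
(T,\Hodge dF)=-\tfrac16\|T\|^2+\|\theta\|^2
+\tfrac1{16}(N,\Psi^+)^2+\tfrac1{16}(N,\Psi^-)^2 .
\]
With \eqref{key} and \eqref{ss} this is \eqref{scal}. If $N=0$ and $\theta=0$,
it reduces to $s^g=-\frac1{12}\|T\|^2\le0$.
\end{proof}

\begin{co}[{\cite[Corollary~4.3]{II}}]
Suppose that $d\Psi=0$. Then \textup{a)} holds exactly when $N=0$ and
$\theta=0$.
\end{co}

\begin{proof}
Under a), the forms $\theta\wedge\Psi$ and $(N,\Psi)\Hodge F$ have types
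$(3,1)$ and $(2,2)$, so \eqref{cond} makes both vanish. Hence $\theta=0$ and
$N=N_T=0$. Conversely, these two equations give b).
\end{proof}

\begin{rem}
In \cite{II}, condition a) is worded in terms of holonomy and is used in the
sense $\nabla\Psi=0$, as here. The distinction matters: on flat $\mathbb C^3$,
multiplying $\Psi$ by a non-constant phase destroys \eqref{cond}. If a
hermitian connection with torsion 3-form is only known to have holonomy in
$SU(3)$, then $u\Psi$ is parallel for some $u\colon M\to S^1$, and
Theorem~\ref{main} applies to $u\Psi$. Formulas \eqref{tor} and \eqref{scal}
do not depend on $u$.
\end{rem}

\begin{rem}
The first half of Step~4 works in any dimension $n$. Let $\chi$ be a
$\nabla$-parallel $(n-4)$-form with $\Hodge\beta=\beta\wedge\chi$ on the
holonomy algebra. The same lines give
\[
s^\nabla\vol=-3\,d(T\wedge\chi)-2\,T\wedge d\chi .
\]
This applies to $G_2$ and $Spin(7)$, with $\chi$ the fundamental form taken
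with the appropriate sign.
\end{rem}

\section{Examples}
Two examples serve as a check on the normalizations. They are not used in the
proof.

\subsection{A nilpotent Lie group}
The group of \cite[Section~6.2]{II} has $de_1=e_{36}$, $de_4=e_{26}$,
$de_5=e_{23}$ and $de_2=de_3=de_6=0$. It satisfies b) with $\theta=0$,
$N=-\Psi^-$ and $dF=-3e_{236}$. The solution of $D_TF=dF$ is
\[
T=-2e_{145}+e_{136}+e_{235}-e_{246},\qquad \|T\|^2=42 .
\]
So \eqref{scal} gives $s^g=2-\frac72=-\frac32$. This agrees with the formula
$s^g=-\frac14\sum_{a,b}\|[e_a,e_b]\|^2$ for nilpotent groups.

\subsection{A product with non-zero Lee form}
On $\mathbb C^2\times\mathbb C$ take $e_a=e^fdx_a$ for $a\le4$, $e_5=dx_5$ and
$e_6=dx_6$, where $f$ is a function on $\mathbb C^2$. Then $N=0$,
$\theta=2df$ and $d\Psi=\theta\wedge\Psi$, so b) holds. The second row of the
table in Lemma~\ref{alg} gives $\|T\|^2=6\|\theta\|^2$. Hence \eqref{scal}
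becomes $s^g=6\|df\|^2+6\delta df$, which is the scalar curvature of a
conformally flat metric in dimension 4.

\begin{thebibliography}{99}

\bibitem{ACFH} I.~Agricola, S.~G.~Chiossi, Th.~Friedrich, J.~H\"oll,
\emph{Spinorial description of $SU(3)$- and $G_2$-manifolds},
J. Geom. Phys. \textbf{98} (2015), 535--555.

\bibitem{BV} L.~Bedulli, L.~Vezzoni,
\emph{The Ricci tensor of $SU(3)$-manifolds},
J. Geom. Phys. \textbf{57} (2007), 1125--1146.

\bibitem{Bis} J.-M.~Bismut,
\emph{A local index theorem for non K\"ahler manifolds},
Math. Ann. \textbf{284} (1989), 681--699.

\bibitem{CS} S.~Chiossi, S.~Salamon,
\emph{The intrinsic torsion of $SU(3)$ and $G_2$ structures},
Differential Geometry, Valencia 2001, World Scientific, 2002, 115--133.

\bibitem{FF} A.~Fino, U.~Fowdar,
\emph{Some remarks on strong $G_2$-structures with torsion},
arXiv:2502.06066.

\bibitem{FI} Th.~Friedrich, S.~Ivanov,
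\emph{Parallel spinors and connections with skew-symmetric torsion in string
theory}, Asian J. Math. \textbf{6} (2002), 303--335.

\bibitem{FI1} Th.~Friedrich, S.~Ivanov,
\emph{Killing spinor equations in dimension 7 and geometry of integrable
$G_2$-manifolds}, J. Geom. Phys. \textbf{48} (2003), 1--11.

\bibitem{HKWY} T.~Houri, D.~Kubiz\v n\'ak, C.~Warnick, Y.~Yasui,
\emph{Symmetries of the Dirac operator with skew-symmetric torsion},
arXiv:1002.3616.

\bibitem{II} P.~Ivanov, S.~Ivanov,
\emph{$SU(3)$-instantons and $G_2$, $Spin(7)$-heterotic string solitons},
Comm. Math. Phys. \textbf{259} (2005), 79--102, arXiv:math/0312094.

\bibitem{IP} S.~Ivanov, G.~Papadopoulos,
\emph{Vanishing theorems and string backgrounds},
Class. Quantum Grav. \textbf{18} (2001), 1089--1110.

\bibitem{IS} S.~Ivanov, N.~Stanchev,
\emph{The Riemannian curvature identities on almost Calabi-Yau with torsion
6-manifold and generalized Ricci solitons}, arXiv:2307.05001.

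\bibitem{Kr} K.~Krasnov, \emph{Dynamics of Cayley forms}, arXiv:2403.16661.

\bibitem{MC} F.~Mart\'in Cabrera,
\emph{Special almost Hermitian geometry},
J. Geom. Phys. \textbf{55} (2005), 450--470.

\bibitem{NY} H.~T.~Nieh, M.~L.~Yan,
\emph{An identity in Riemann--Cartan geometry},
J. Math. Phys. \textbf{23} (1982), 373--374.

\bibitem{SSV} A.~A.~da Silva Jr., H.~N.~S\'a Earp, B.~S.~Vieira,
\emph{Ricci-flat string algebroids}, arXiv:2608.22455.

\bibitem{Str} A.~Strominger, \emph{Superstrings with torsion},
Nucl. Phys. B \textbf{274} (1986), 253--284.

\end{thebibliography}

\end{document}
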